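# Complex singularities of Navier–Stokes flows and the sharpness of analyticity estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost every real trigonometric polynomial of sufficiently high degree generates a Navier–Stokes flow with complex-space singularities at almost every positive time. The exponential Fourier decay of Foias and Temam therefore cannot be improved to any faster rate. On ℝ³ we show that the constants in both Herbst–Skibsted lower bounds for the radius of analyticity are optimal. We also give an explicit complex trigonometric polynomial whose two-dimensional periodic flow blows up.

## 1. Introduction

Consider the Navier–Stokes equations

$$\partial_tu-\Delta u+\mathbb P\operatorname{div}(u\otimes u)=0,\qquad u(0)=u_0,\tag{NS}$$

on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ or $\mathbb R^d$, with $d=2,3$. All velocity fields are divergence free. They may be complex unless called real.

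Write $u=\int\hat u(k)e^{ik\cdot x}dk$, with a sum on the torus. The Wiener algebra $\mathcal W$ has norm $\|u\|=\int|\hat u|$. Let $S(t)u_0$ be the solution and $T^*(u_0)$ its lifespan in $\mathcal W$. Set

$$\operatorname{rad}(u)=\sup\{r:e^{r|k|}\hat u\in L^2\},\qquad \ell_m(u)=\frac{\partial_1^mu_1(0)}{m!},\qquad \frac1{R(u)}=\limsup_{m\to\infty}|\ell_m(u)|^{1/m}.$$

Then $\operatorname{rad}(u)\le R(u)$. If $R(u)<\infty$, then $u$ is not entire: it has a singularity on the complex $x_1$-axis.

### Previous results

Foias and Temam [9] proved exponential Fourier decay at positive times. On $\mathbb R^3$, Herbst and Skibsted [10] proved for strong solutions that

$$\liminf_{t\to0}\frac{\operatorname{rad}(u(t))}{\sqrt{t|\ln t|}}\ge\sqrt{2s-1}\quad\text{if }u_0\in H^s,\ \tfrac12<s<\tfrac32,\tag{1}$$

$$\liminf_{t\to\infty}\frac{\operatorname{rad}(u(t))}{\sqrt{t\ln t}}\ge\sqrt{2\sigma+1}\quad\text{if $u$ is global and }\|u(t)\|_{L^2}=O(t^{-\sigma/2}).\tag{2}$$

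They asked whether these bounds are optimal, and proved optimality of (2) for a Burgers analogue with $\sigma=5/2$. Li and Zhang [13] extended (1) to all $s>1/2$ and improved it by a lower-order term $\ln|\ln t|$; see also [7]. On the torus, Ambrose, Lopes Filho and Nussenzveig Lopes [2] proved that the radius grows at least linearly for small data, and left optimality open. See also [5] on the maximal radius.

To my knowledge, no real periodic or finite-energy strong solution of (NS) was known to have finite radius at a positive time. Bardos, Frisch, Pauls, Ray and Titi [4] describe the numerical evidence for complex singularities, and trace the conjectured exponential spectrum to von Neumann. Li and Sinai [12] obtained blow-up of *complex* solutions on $\mathbb R^3$. Chen, Li, Nguyen and Zhang [6] recently proved finiteness of the radius for *modified* fluid equations.

### New results

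**Theorem A (complex singularities are typical).** On each of $\mathbb T^2,\mathbb T^3,\mathbb R^2,\mathbb R^3$ there is a space $E_0$, spanned by two real fields, with the following property. Let $E\supset E_0$ be any finite-dimensional space of real fields in $\mathcal W$. Then, for Lebesgue-almost every $u_0\in E$,

$$R(S(t)u_0)<\infty$$

for all $t\in(0,T^*(u_0))$ outside a set of Hausdorff dimension zero. The elements of $E_0$ are mean-zero trigonometric polynomials on $\mathbb T^d$, and band-limited Schwartz fields on $\mathbb R^d$.

On the torus, one may take for $E$ all real trigonometric polynomial fields of degree at most $n$, for any large $n$. For the data and times in the theorem,

$$0<\limsup_{|k|\to\infty}|\hat u(k,t)|^{1/|k|}<1.$$

**Theorem B (the Herbst–Skibsted constants are optimal).**

1. For every $s>1/2$, equality holds in (1) for a dense set of real $u_0\in H^s(\mathbb R^3)$.
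2. For every $\sigma\in[0,5/2]$, there are real global strong solutions on $\mathbb R^3$ with $\|u(t)\|_{L^2}=O(t^{-\sigma/2})$ for which equality holds in (2).

**Theorem C (linear growth is optimal on the torus).** Let $E$ be as in Theorem A and consist of mean-zero periodic fields. For almost every sufficiently small $u_0\in E$,

$$0<\liminf_{t\to\infty}\operatorname{rad}(S(t)u_0)/t<\infty.$$

**Theorem D (explicit periodic blow-up).** For every sufficiently large integer $J$, the complex solution on $\mathbb T^2$ with initial stream function $-6i\sin x_2\sum_{m=1}^{J^2}2^me^{imx_1}$ has finite lifespan. Here $u=(-\partial_2\psi,\partial_1\psi)$.

Theorem A does not decide a prescribed datum such as the Taylor–Green vortex. Theorem C does not identify the constant.

### Method

The main tool is the method of Ambrose, Lopes Filho and Nussenzveig Lopes [1], which builds on Duchon–Robert [8] and Bae [3]. One works in exponentially weighted Wiener algebras, with the time norm taken inside the sum over modes.

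These estimates use only the moduli of the symbols, so they survive when the datum, the time and even the aspect ratio become complex. Potential theory then transfers singularities from one complex solution to almost all real ones, in the spirit of Pérez-Marco's dichotomy [16].

The square torus has no free aspect ratio. There we apply the same method *sideways*, to Taylor coefficients, and show that the pole of the Jeffery–Hamel flow $\psi=6y/x$ is stable. We also use one-sided spectra as in [12, 15] and Fourier positivity as in [14].

Auxiliary notation is local to each section.

## 2. Two tools

Let $B$ be a bilinear map of norm at most $b$, and suppose $4b\|u^{(1)}\|<1$. Then $u=u^{(1)}+B(u,u)$ is solved by the Picard series

$$u=\sum_n u^{(n)},\qquad u^{(n)}=\sum_{j=1}^{n-1}B(u^{(j)},u^{(n-j)}),\qquad \sum_n\|u^{(n)}\|\le2\|u^{(1)}\|.$$

Holomorphic dependence on parameters passes to the sum. The terms do not depend on the chosen norm, so the solutions constructed below agree with each other and with the usual strong solution. We often use

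$$|\ell_m(u)|\le r^{-m}\int e^{r|k_1|}|\hat u|.$$

**Lemma 1.**

(a) $S(t)u_0$ extends to a holomorphic $\mathcal W$-valued function on $\|u_0\|<M$, $|\arg t|<\pi/3$, $0<|t|<cM^{-2}$. There $\int e^{\sqrt{|t|}|k|}|\hat u(k,t)|\le CM$.

(b) For mean-zero periodic data with $\|u_0\|<c_0$, it extends to the whole sector $|\arg t|<\pi/3$, and $\sum_k e^{|t||k|/4}|\hat u(k,t)|\le1$.

*Proof.* Solve $\partial_\sigma v=t(\Delta v-\mathbb P\operatorname{div}(v\otimes v))$ for $0\le\sigma\le1$. Note that $\operatorname{Re}t\ge|t|/2$.

For (a), use the algebra norm $\int\sup_\sigma e^{\sigma p}|\hat v|$, where $p=\sqrt{|t|}|k|$. Since $p-p^2/2\le1-p^2/4$, the free solution has norm at most $e\|u_0\|$. The bilinear Duhamel operator has norm at most

$$\sup_p\sqrt{|t|}\,p\int_0^1e^{\sigma(1-p^2/4)}d\sigma\le C\sqrt{|t|}.$$

For (b), use the weight $e^{\sigma|t||k|/4}$. The corresponding bound is $\sup_{|k|\ge1}|t||k|\int_0^1e^{-\sigma|t||k|^2/4}d\sigma\le4$. ∎

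**Lemma 2.** Let $O\subset\mathbb C^n$ be open and connected, and let $K\subset O$ and $K'\subset O\cap\mathbb R^n$ be compact. Let $f_m$ be holomorphic on $O$, with $\limsup_m\sup_O|f_m|^{1/m}\le1/r$. Put $1/R(z)=\limsup_m|f_m(z)|^{1/m}$. Then

$$\int_{K'}\log\frac{R(x)}r\,dx\le C(O,K,K')\log\frac{R(z_0)}r\qquad\text{for all }z_0\in K.$$

*Proof.* We first show that every plurisubharmonic $v\le0$ on $O$ satisfies

$$\int_{K'}|v|\,dx\le C|v(z_0)|.\tag{3}$$

A sequence of nonpositive subharmonic functions on $O$ either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [11, Theorem 4.1.9]. Hence those with $\sup_Kv\ge-1$ form a bounded set in $L^1_{\rm loc}(O)$. By homogeneity, $\|v\|_{L^1(K'')}\le C|v(z_0)|$ for each compact $K''\subset O$.

At a point of $K'$, take a product of small upper half-discs with closure in $O$. For $z$ in this product, subharmonicity in each variable gives

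$$|v(z)|\ge\int|v|\,d(\omega_{z_1}\otimes\dots\otimes\omega_{z_n}),$$

where $\omega_{z_j}$ is harmonic measure. For $z$ in a fixed compact ball inside the product, $\omega_{z_j}\ge c\,dx_j$ on the middle half of the diameter. Integrating over that ball, and covering $K'$ by finitely many cubes, proves (3).

Now choose $r_m\to r$ such that $v_m=\frac1m\log|f_m|+\log r_m\le0$ for large $m$. Then $\liminf|v_m|=\log(R/r)$. Apply (3) and Fatou's lemma. ∎

## 3. Singular wave packets on ℝᵈ

**Proposition 3.** Let $0<\delta\le1/10$. For every sufficiently large $\tau$ there is a datum $a$ with a global solution such that

$$\hat a\in C_c^\infty,\quad \operatorname{supp}\hat a\subset\{k_1\ge1,\ |k|\le2\},\quad |\hat a|\le C_\delta,\quad R(S(\tau)a)\le(1+C\delta)\tau.$$

The constant $C$ is absolute.

*Proof.* **Step 1: a complex aspect ratio.** Write $x=(x_1,x')$ and $y=\varepsilon x'$. Put $u=(U,\varepsilon^{-1}V)(x_1,y,t)$ and $W=(U,V)$. In the Fourier variable $\zeta=(\xi,\eta)$ dual to $(x_1,y)$, (NS) becomes

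$$\partial_t\hat W+q\hat W=-\Pi\,\widehat{\operatorname{div}(W\otimes W)},\qquad \zeta\cdot\hat W=0,$$

where

$$q=\xi^2+\varepsilon^2|\eta|^2,\qquad \Pi z=z-\frac{\zeta\cdot z}{q}(\xi,\varepsilon^2\eta).$$

We take spectra in $\Gamma=\{\xi\ge1,\ |\eta|\le\xi\}$, which is closed under addition. We allow all complex $\varepsilon$ with $|\varepsilon|<\delta$. On $\Gamma$, the matrix $\Pi$ is bounded and holomorphic in $\varepsilon$. With $\alpha=1-\delta$, we have $\operatorname{Re}q-\alpha\xi\ge\delta\xi/2$. So in the algebra norm

$$\int_\Gamma\sup_{t\ge0}e^{\alpha t\xi}|\hat W|\,d\zeta,$$

the bilinear Duhamel operator has norm at most $C/\delta$. A small datum independent of $\varepsilon$ therefore gives a global solution $W^\varepsilon$. The numbers $\ell_m(W^\varepsilon(\tau))$ are holomorphic in $\varepsilon$, and

$$|\ell_m(W^\varepsilon(\tau))|\le(\alpha\tau)^{-m}.\tag{4}$$

Choose the datum

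$$U=f(x_1)\operatorname{div}h(y),\qquad V=-f'(x_1)h(y),\qquad f=i\int g_0(\xi)e^{i\xi x_1}d\xi.$$

Here $g_0\ge0$ is smooth, small, nonzero and supported in $[1,1+\delta]$. The first component of $h$ is $y_1\chi(y)$, and its second component is zero if $d=3$. The function $\chi$ is even, with $\chi(0)=1$ and $\hat\chi\in C_c^\infty(|\eta|<1)$.

**Step 2: positivity at $\varepsilon=0$.** At $\varepsilon=0$ we have

$$V_t+U\partial_1V+V\cdot\nabla_yV=\partial_1^2V,$$

and $V$ stays odd in $y$. Thus $F=U|_{y=0}$ and $A=\nabla_yV|_{y=0}$ satisfy

$$A_t+F\partial_1A+A^2=\partial_1^2A,\qquad \operatorname{tr}A=-\partial_1F.$$

By induction along the Picard series, only the $(1,1)$ entry of $A$ is nonzero. Hence $F$ solves the Proudman–Johnson equation [17]

$$F_{xt}+FF_{xx}-F_x^2=F_{xxx}.$$

For $F=i\int g(\xi,t)e^{i\xi x}d\xi$ this reads

$$g_t+\xi^2g=\frac1{2\xi}\int_{\xi_1+\xi_2=\xi}(\xi_1-\xi_2)^2g(\xi_1)g(\xi_2)\,d\xi_1.\tag{5}$$

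So the $n$-th Picard term of $g$ is nonnegative and supported in $[n,(1+\delta)n]$. Let $G_n(t)$ be its integral, and put $b=(1+\delta)^2$. For $t\ge1$, (5) gives $G_1\ge c_\delta e^{-bt}$ and $G_2\ge c_\delta e^{-2bt}$.

Let $n_1=1$, $n_2=2$ and $n_j=n_{j-1}+n_{j-2}$. Since $n_{j-1}\ge\frac32n_{j-2}$, the supports of the corresponding two terms are at distance at least $cn_j$. Therefore

$$G_{n_j}'+bn_j^2G_{n_j}\ge c\,G_{n_{j-1}}G_{n_{j-2}}\qquad(j\ge3).$$

Put $t_1=t_2=1$, $t_j=t_{j-1}+n_j^{-2}\le2$, and $\mu_j=\inf_{t\ge t_j}e^{bn_jt}G_{n_j}(t)$. Integrating over $[t-n_j^{-2},t]$ gives $\mu_j\ge cn_j^{-2}\mu_{j-1}\mu_{j-2}$. Hence

$$\frac{\log\mu_j}{n_j}\ge\min_{i=j-1,\,j-2}\frac{\log\mu_i}{n_i}-\frac{C+2\log n_j}{n_j}.$$

The losses are summable, so $G_{n_j}(\tau)\ge e^{-(b\tau+C_\delta)n_j}$ for $\tau\ge2$. By positivity,

$$\sum_m|\ell_m(W^0(\tau))|r^m=\int e^{r\xi}g(\xi,\tau)\,d\xi\ge\sum_je^{rn_j}G_{n_j}(\tau).$$

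Thus $R(W^0(\tau))\le b\tau+C_\delta$.

**Step 3: return to real $\varepsilon$.** By (4), Lemma 2 applies in the variable $\varepsilon/\delta$ on the unit disc, with $r=\alpha\tau$, $z_0=0$ and $K'=[\frac14,\frac12]$. For large $\tau$ it gives a real $\varepsilon\in[\delta/4,\delta/2]$ with

$$\log\frac{R(W^\varepsilon(\tau))}{\alpha\tau}\le C\log\frac{b\tau+C_\delta}{\alpha\tau}\le C'\delta.$$

For this $\varepsilon$, the field $u$ solves (NS), and $\ell_m(u)=\ell_m(W^\varepsilon)$. Take $a=u(0)$. ∎

## 4. A stable pole

In two dimensions, with $u=(-\psi_y,\psi_x)$, the vorticity equation is

$$\Delta^2\psi=\Delta\psi_t+\psi_x\Delta\psi_y-\psi_y\Delta\psi_x.\tag{6}$$

It has the steady solution $6y/x$.

**Proposition 4.** There is $K\ge1$ such that every $\tau\in(0,\frac12)$ admits a $\delta>0$ with the following property. Let $\psi$ be a holomorphic solution of (6) on

$$|x-1|<\tau,\qquad |y|<2K,\qquad |t|<2\tau,$$

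which is odd in $y$ and satisfies $|\psi-6y/x|\le\delta$. Then $\psi_y(\cdot,0,0)$ has no holomorphic extension to the disc $|x-1|<2$.

*Proof.* Constants $C$ are independent of $K$ and $\tau$.

**Step 1: self-similar variables.** For a small $x_*\in\mathbb C$ to be chosen, put

$$\rho=x-x_*=e^{-s},\qquad \eta=y/\rho,\qquad \theta=t/\rho^2.$$

We seek solutions of (6) of the form $6\eta+\phi(s,\eta,\theta)$. Let

$$D=\rho\partial_x=-\partial_s-\eta\partial_\eta-2\theta\partial_\theta,\qquad D_a=\rho^a\partial_x^a=D(D-1)\cdots(D-a+1).$$

Multiplying (6) by $\rho^4$ gives

$$P\phi=L\phi+Q(\phi,\phi),\tag{7}$$

where

$$\begin{aligned}
P&=D_4+6D_3-12D_1+6\eta\partial_\eta(D_2-6),\\
L&=\partial_\theta(D_2+\partial_\eta^2)-2\partial_\eta^2D_2-\partial_\eta^4-6\eta\partial_\eta^3-6\partial_\eta^2D_1,\\
Q(\phi,\chi)&=D_1\phi\;\partial_\eta(D_2+\partial_\eta^2)\chi-\partial_\eta\phi\;(D_3+\partial_\eta^2D_1)\chi.
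\end{aligned}$$

Expand $\phi=\sum\phi_{nj}(s)\eta^n\theta^j$ over odd $n\ge1$ and $j\ge0$, and put $N=n+2j$. On the $(n,j)$ coefficient we have $D=-\partial_s-N$, and

$$P=(D-3)(D+2)(D^2+D+6n)=\prod_{l=1}^4(\partial_s+\lambda_l),$$

with

$$\lambda_1=N+3,\qquad \lambda_{2,3}=N-\tfrac12\pm i\sqrt{6n-\tfrac14},\qquad \lambda_4=N-2.$$

Always $|\lambda_l|\le4N$ and $|\operatorname{Im}\lambda_l|\le3N$. Since $N$ is odd, $\operatorname{Re}\lambda_l\ge N/3$, with one exception: $\lambda_4=-1$ for $(n,j)=(1,0)$. This mode corresponds to moving the pole. All other roots satisfy

$$|e^{-\lambda_ls}|\le e^{-N|s|/4}\quad\text{on }\Sigma=\{|\operatorname{Im}s|\le\operatorname{Re}s/100\}.\tag{8}$$

**Step 2: the algebra.** Put $w_{nj}=K^n\prod_{l=1}^j\max(\tau,K/l)$. Define

$$\|f\|_0=\sum_{n,j\ge0}w_{nj}\sup_\Sigma|f_{nj}|,\qquad \|\phi\|_4=\sum_{n\text{ odd},\,j\ge0}w_{nj}\sum_{a=0}^4N^{4-a}\sup_\Sigma|\partial_s^a\phi_{nj}|.$$

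The coefficients are holomorphic inside $\Sigma$, and the derivatives appearing in the norm are continuous on $\Sigma$.

Since $w_{n+n',j+j'}\le w_{nj}w_{n'j'}$, the norm $\|\cdot\|_0$ is an algebra norm. Each term of $L$ lowers $n$ by at least two or lowers $j$ by one. Moreover $w_{n-2,j}=K^{-2}w_{nj}$ and $jw_{n,j-1}\le K^{-1}j^2w_{nj}$. Consequently

$$\|L\phi\|_0\le CK^{-1}\|\phi\|_4,\qquad \|Q(\phi,\chi)\|_0\le C\|\phi\|_4\|\chi\|_4.\tag{9}$$

Both $L$ and $Q$ preserve oddness in $\eta$.

**Step 3: the linear problem.** We solve $P\phi=f$ with data $\partial_s^a\phi_{nj}(0)=c_{nj}^a$ for $a\le3$, omitting the single condition with $(n,j,a)=(1,0,3)$. We claim that

$$\|\phi\|_4\le C(|c|+\|f\|_0),\qquad\text{where } |c|=\sum_{n,j} w_{nj}\sum_{a\le3}N^{4-a}|c_{nj}^a|.\tag{10}$$

Fix $(n,j)$. Put $h_0=\phi_{nj}$ and $h_l=(\partial_s+\lambda_l)h_{l-1}$, so that $h_4=f_{nj}$. Solve these first-order equations by integrating along the segment $[0,s]$. By (8),

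$$\sup|h_{l-1}|\le|h_{l-1}(0)|+4N^{-1}\sup|h_l|.$$

For the exceptional root, set instead

$$h_3(s)=-\int_0^\infty e^{-\sigma}f_{10}(s+\sigma)\,d\sigma.\tag{11}$$

The derivative $\partial_s^ah_0$ is a combination of $h_0,\dots,h_a$, with the coefficient of $h_l$ of size $O(N^{a-l})$. The inverse relations obey the same bounds. This proves (10).

The same estimate holds for the *full* Cauchy problem if $\Sigma$ is replaced by $I=[0,\tau/4]$. There the exceptional equation can also be integrated from $0$.

**Step 4: locating the pole.** Let $|x_*|\le r\le\tau/4$. For $s\in I$, the given solution $\psi$ defines a solution of (7), namely

$$\tilde\phi=\psi-6\eta=-\frac{6x_*\eta}{e^{-s}+x_*}+\Big(\psi-\frac{6y}x\Big).$$

We have $w_{nj}\le C_{K,\tau}K^n\tau^j$. By Cauchy's estimates, the last term has $\|\cdot\|_4$-norm at most $C'_{K,\tau}\delta$ on $I$.

Choose $K$ large, then $r$ small, then $\delta$ so that $C'_{K,\tau}\delta\le r^2$. The norm of $\tilde\phi$ on $I$ is then at most $CKr$. Its Cauchy data $c$ satisfy $|c|\le CKr$ and depend continuously on $x_*$.

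By (9), (10) and the contraction principle, (7) has a solution $\phi$ on $\Sigma$ with these data, except possibly for the omitted one. It depends continuously on $x_*$. With $f=L\phi+Q(\phi,\phi)$,

$$\|\phi\|_4\le CKr,\qquad \|f\|_0\le Cr+CK^2r^2\le2Cr.$$

Since $w_{10}=K$, our choices give $|\phi_{10}|\le1$ and $|f_{10}|\le r$ on $\Sigma$.

By (11), the omitted condition is equivalent to

$$H(x_*):=\big[(\partial_s+4)(\partial_s^2+\partial_s+6)\tilde\phi_{10}\big](0)+\int_0^\infty e^{-\sigma}f_{10}(\sigma)\,d\sigma=0.$$

Now $\tilde\phi_{10}=-6x_*e^s+O(r^2)$ in $C^3(I)$, so $|H(x_*)+240x_*|\le2r$. Thus $x_*\mapsto x_*+H(x_*)/240$ maps the disc $|x_*|\le r$ continuously into itself. Brouwer's theorem gives a zero of $H$.

For this $x_*$, the small solutions $\phi$ and $\tilde\phi$ have the same full Cauchy data. Estimates (9) and (10) on $I$, applied to their difference, show that they coincide on $I$.

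**Step 5: conclusion.** Suppose that $F=\psi_y(\cdot,0,0)$ extends to $|x-1|<2$. The identity

$$e^{-s}F(x_*+e^{-s})=6+\phi_{10}(s)$$

holds on $I$, hence for all $s>0$ by analyticity. As $s\to\infty$ the left side tends to $0$, whereas the right side has modulus at least $5$. This is a contradiction. ∎

## 5. A singular periodic solution

Let $\varepsilon=1/J$. We seek solutions of (6) of the form

$$\psi=\varepsilon^{-1}\Psi(x,\varepsilon y,t),\qquad \Psi(x,Y,t)=\sum a(\xi,n,t)e^{i(\xi x+nY)},$$

with $\xi\in\{\varepsilon,2\varepsilon,\dots\}$, $n\in\mathbb Z$ and $\varepsilon|n|\le\xi$. Such a $\psi$ has period $2\pi J$ in both variables.

Write $p=(\xi,\varepsilon n)$ and $a_l=a(\xi_l,n_l,t)$. Then (6) becomes

$$\dot a+|p|^2a=\frac12\sum_{p_1+p_2=p}(\xi_1n_2-\xi_2n_1)\frac{|p_2|^2-|p_1|^2}{|p|^2}\,a_1a_2.\tag{12}$$

This system is triangular in $\xi$, so its solution is unique and each coefficient is entire in $t$. It preserves oddness in $n$.

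**A uniform bound.** Put $\kappa=\xi+|n|$. We claim that, for every $\varepsilon>0$,

$$\sum\kappa e^{\kappa/2}|a(0)|\le A_0\ \Longrightarrow\ \sum\kappa e^{\kappa/4}|a(t)|\le A_0\quad\text{for }\operatorname{Re}t\ge0,\ |t|\le\frac1{8A_0}.\tag{13}$$

Indeed $p_1\cdot p_2\ge0$, so the fraction in (12) has modulus at most one. Also $|\xi_1n_2-\xi_2n_1|\le\kappa_1\kappa_2$ and $\kappa\le\kappa_1+\kappa_2$. Along a ray in $\operatorname{Re}t\ge0$, put $\sigma=\frac12-2A_0|t|$ and $A=\sum_{\xi\le\Lambda}\kappa e^{\sigma\kappa}|a|$. Then

$$\frac{dA}{d|t|}\le(A-2A_0)\sum_{\xi\le\Lambda}\kappa^2e^{\sigma\kappa}|a|.$$

So $A\le A_0$ while $\sigma\ge\frac14$. Letting $\Lambda\to\infty$ proves (13).

**Convergence to the pole.** Take

$$\Psi(0)=-6i\varepsilon\sin Y\sum_{\xi\le J}e^{i\xi(x+i)}.$$

Then (13) holds with $A_0$ independent of $J$. Put $g(\xi,t)=-\sum_nn\,a(\xi,n,t)$, so that $\Psi_Y(x,0,t)=-i\sum_\xi g\,e^{i\xi x}$. We have

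$$\left|\frac{|p_2|^2-|p_1|^2}{|p|^2}-\frac{\xi_2-\xi_1}{\xi}\right|\le\frac{2\varepsilon^2(|n_1|+|n_2|)^2}{\xi^2},\qquad |\xi_1n_2-\xi_2n_1|\le\xi(|n_1|+|n_2|).$$

Multiply (12) by $-n$ and sum over $n$. In the main term, oddness removes everything except the multiples of $n_1n_2$. The errors are controlled by (13), since $\xi\ge\varepsilon$. We obtain

$$\dot g+\xi^2g=\frac1{2\xi}\sum_{\xi_1+\xi_2=\xi}(\xi_1-\xi_2)^2g(\xi_1)g(\xi_2)+O_{\ell^1}(\varepsilon).\tag{14}$$

For $g^*=6\varepsilon e^{-\xi}$, the quadratic term equals $(\xi-\varepsilon)(\xi-2\varepsilon)g^*$, because

$$\sum_{l=1}^{m-1}(2l-m)^2=\tfrac13m(m-1)(m-2).$$

So $g^*$ also satisfies (14). Moreover $g(\xi,0)=g^*(\xi)$ for $\xi\le J$. For fixed $\Lambda\le J$, Gronwall's inequality along rays gives

$$\sum_{\xi\le\Lambda}|g-g^*|\le C_\Lambda\varepsilon$$

on the half-disc of times in (13). The tails are controlled by (13). Hence, as $J\to\infty$,

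$$\Psi_Y(x,0,t)\to-6i\int_0^\infty e^{i\xi(x+i)}d\xi=\frac6{x+i},$$

uniformly for these $t$ and $|x|\le\frac18$.

The function $\Psi$ is odd in $Y$ and uniformly bounded for $|x|,|Y|\le\frac14$. Therefore, uniformly for bounded complex $y$,

$$\psi=y\Psi_Y(x,0,t)+O(\varepsilon^2)\to\frac{6y}{x+i}.$$

Let $t_0=1/(16A_0)$. By the scaling symmetry with factor $i$, the function

$$\psi\big(i(x-1),\,iy,\,t_0-t\big)$$

solves (6). It converges to $6y/x$ on the polydisc of Proposition 4 with $\tau=\min(\frac18,\frac{t_0}2)$. So for every large $J$, the function $\psi_y(\cdot,0,t_0)$ has no holomorphic extension to $|x|<2$. Fix such a $J\ge2$.

**Rescaling to $\mathbb T^2$.** For $q>0$, let $b_q$ be the velocity field with stream function

$$-6i\sin x_2\sum_{m=1}^{J^2}q^me^{imx_1}.$$

By triangularity, its solution satisfies

$$u_1(x_1,0,t)=\sum_{m\ge1}c_m(t)\,(qe^{ix_1})^m,$$

where the $c_m$ are entire and independent of $q$. Let $\varrho(t)$ be the radius of convergence of $\sum c_m(t)z^m$.

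The solution $\psi(Jx_1,Jx_2,J^2t)$ corresponds to $q=e^{-1/J}$. With $t_1=t_0/J^2$, we have therefore proved

$$t_1<T^*(b_{e^{-1/J}}),\qquad R\big(S(t_1)b_{e^{-1/J}}\big)\le\frac2J,\qquad \varrho(t_1)\le e^{1/J}<2.\tag{15}$$

The same fields, with zero third component, serve on $\mathbb T^3$.

**Proof of Theorem D.** If $T^*(b_2)>t_1$, then $\sum|c_m(t_1)|2^m<\infty$. This contradicts (15). ∎

## 6. Real data: Theorems A and C

**Proof of Theorem A.** Proposition 3 or (15) provides a complex datum $a$ and a time $t_a<T^*(a)$ with $R(S(t_a)a)<\infty$. Let $E_0$ be spanned by $\operatorname{Re}a$ and $\operatorname{Im}a$. Then $a\in E_{\mathbb C}=E+iE$.

The set

$$\mathcal D=\{(u_0,t)\in E_{\mathbb C}\times\mathbb R:0<t<T^*(u_0)\}$$

is connected. Indeed, two points can be joined by first decreasing their times and then following a segment in $E_{\mathbb C}$.

Finitely many applications of Lemma 1(a) extend $S(t)u_0$ holomorphically in $(u_0,t)$ near each point of $\mathcal D$. Locally, $|\ell_m(S(t)u_0)|\le C^{m+1}$. Take these neighbourhoods to be products of a ball and a disc centred on the real axis. The extensions then agree on overlaps, by the identity theorem.

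Let $K'$ be a compact subset of $\mathcal D\cap(E\times\mathbb R)$. Choose a connected open set $O$ containing $K'$ and $(a,t_a)$, relatively compact in the domain of the extension. Lemma 2 with $z_0=(a,t_a)$ shows that $R(S(t)u_0)<\infty$ almost everywhere on $K'$. So almost every $u_0\in E$ has at least one time at which $R$ is finite.

Fix such a $u_0$, and put $v(t)=\limsup_m\frac1m\log|\ell_m(S(t)u_0)|$ on a connected complex neighbourhood of $(0,T^*)$. We use three classical facts [18, Chapter 3]:

- The limsup of subharmonic functions that are locally uniformly bounded above equals its upper regularization, which is subharmonic, outside a polar set.
- A subharmonic function that is not identically $-\infty$ is finite outside a polar set.
- Polar sets have Hausdorff dimension zero.

Since $v\not\equiv-\infty$, the set $\{v=-\infty\}=\{R=\infty\}$ has dimension zero. ∎

**Proof of Theorem C.** The lower bound follows from Lemma 1(b).

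For the upper bound, apply (13) with $\varepsilon=1$ to the datum $b_q$, where $q=c/|1+t|$ and $c$ is small. This gives $|c_m(t)|\le(C|1+t|)^m$ for $\operatorname{Re}t\ge0$. Thus

$$v_m=\tfrac1m\log|c_m|-\log(C|1+t|)$$

is subharmonic and nonpositive in the right half-plane. By (15), $\liminf|v_m(t_1)|<\infty$.

For large $T$, consider the disc with centre $T$ and radius $T-t_1/2$. Its Poisson kernel at $t_1$ is at least $t_1/(4T)$. Hence the mean of $|v_m|$ on its boundary is at most $CT|v_m(t_1)|$. By Fatou's lemma, there is a boundary point $t_T$ with $|t_T-2T|\le T/2$ and $\log\varrho(t_T)\le CT$.

Fix $q$ with $\|b_q\|<c_0$. A power series has a singular point on its circle of convergence, so

$$R(S(t_T)b_q)\le\pi+\log(\varrho(t_T)/q)\le CT.$$

Apply Lemma 2 to $\ell_m(S(Tz)u_0)$ on

$$O=\{u_0\in E_{\mathbb C}:\|u_0\|<c_0\}\times\{|z-2|<1\},$$

with $K=\{b_q\}\times\{|z-2|\le\frac12\}$. By Lemma 1(b), we may take $r=T/4$. For every compact real $K'\subset O$ we get

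$$\int_{K'}\log\frac{4R(S(Tz)u_0)}{T}\,du_0\,dz\le C,$$

uniformly in large $T$. Fatou's lemma along a sequence $T\to\infty$ finishes the proof. ∎

## 7. Sharp constants: Theorem B

We work on $\mathbb R^3$. We first need a version of (1) and (2) that is uniform over complex data. It follows from the two-norm method of [1, 3].

**Lemma 5.** Let $0<\theta<1$, $L\ge1$ and $A=L^2/(4\theta)$. There is $c_\theta>0$, depending only on $\theta$, such that if

$$\int\langle k\rangle^{-1}e^{\min(L|k|,A)}|\hat v_0|\le c_\theta,\tag{16}$$

then the Picard series converges on $[0,1]$ and $|\ell_m(S(1)v_0)|\le(m+2)L^{-m}$.

*Proof.* The function $\Phi=tL|k|+(1-t)\min(L|k|,A)$ is subadditive in $k$, and

$$\partial_t\Phi=(L|k|-A)_+\le\theta|k|^2.$$

So the weighted heat multiplier from time $t'$ to time $t$ is at most $e^{-(1-\theta)(t-t')|k|^2}$. Put

$$\|v\|_Y=\int\langle k\rangle^{-1}\sup_{t\le1}e^\Phi|\hat v|\,dk,\qquad \|v\|_Z=\int\langle k\rangle\int_0^1e^\Phi|\hat v|\,dt\,dk.$$

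Both norms of the free solution are at most $C_\theta$ times the integral in (16). Both norms of the bilinear Duhamel term are at most

$$C_\theta\int\!\!\int_0^1e^\Phi|\widehat{v\otimes w}|\,dt\,dk\le C_\theta\big(\|v\|_Y\|w\|_Z+\|v\|_Z\|w\|_Y\big).$$

Here we used $1\le\langle k'\rangle/\langle k''\rangle+\langle k''\rangle/\langle k'\rangle$. For small $c_\theta$, the series converges and $\int\langle k\rangle^{-1}e^{L|k|}|\hat v(k,1)|\le1$. This gives the bound on $\ell_m$. ∎

We treat the two parts of Theorem B together.

- **Case 1.** Here $s>\frac12$, $X=H^s$, $\mathcal B$ is any ball about $0$ in complex $X$, and $T\to0$.
- **Case 2.** Here $s=-\sigma$, $X=\{u_0\in H^1:|k|^{s}\hat u_0\in L^2\}$, $\mathcal B$ is a small ball about $0$ in complex $X$, and $T\to\infty$.

In both cases put $\gamma=\sqrt{|2s-1|}$.

**Step 1: a uniform lower bound.** We claim that there is $r(T)\sim\gamma\sqrt{T|\ln T|}$ such that the functions $\ell_m(S(T)u_0)$ are holomorphic on $\mathcal B$ and

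$$\limsup_m\sup_{u_0\in\mathcal B}|\ell_m(S(T)u_0)|^{1/m}\le1/r(T).\tag{17}$$

Fix $0<\beta<\gamma$ and $\theta\in(\beta^2/\gamma^2,1)$, and let $L=\beta\sqrt{|\ln T|}$. Then $e^Ae^{-\gamma^2|\ln T|/4}\to0$.

In Case 1, take $v_0=\sqrt T\,u_0(\sqrt T\,\cdot)$. Cauchy–Schwarz gives, for some $c>0$,

$$\int_{|k|\le1}|\hat v_0|\le CT^c,\qquad \int_{|k|\ge1}|k|^{-1}|\hat v_0|\le CT^{\gamma^2/4}.$$

Since also $e^LT^c\to0$, (16) holds for small $T$. This gives (17) with radius $L\sqrt T$.

In Case 2, small complex data have global solutions, holomorphic in the datum, with

$$\|\nabla^ju(t)\|_{L^2}\le C(1+t)^{-(\sigma+j)/2},\qquad j=0,1.\tag{18}$$

To see this, use the norm defined by (18). The free solution has norm at most $C\|u_0\|_X$. For $u,v$ of unit norm, at time $t'$,

$$\|u\otimes v\|_{L^1}\le C(1+t')^{-\sigma},\qquad \|\nabla(u\otimes v)\|_{L^{3/2}}\le C(1+t')^{-\sigma-1}.$$

For $t\ge1$, the $L^2$ norm of the $j$-th derivative of the Duhamel term is thus at most

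$$Ct^{-\frac54-\frac j2}\int_0^{t/2}(1+t')^{-\sigma}dt'+Ct^{-\sigma-1}\int_{t/2}^t(t-t')^{-\frac14-\frac j2}dt'\le Ct^{-\frac{\sigma+j}2}.$$

The last inequality uses $0\le\sigma\le5/2$. For $t\le1$, use the $L^{3/2}$ bound on the whole interval. This proves (18).

Now take $v_0=\sqrt{\theta T}\,u(\sqrt{\theta T}\,\cdot\,,(1-\theta)T)$. By (18),

$$\int\langle k\rangle^{-1}|\hat v_0|\le C\|v_0\|_{H^1}\le C_\theta T^{-\gamma^2/4}.$$

So (16) holds for large $T$, which gives (17) with radius $L\sqrt{\theta T}$.

In both cases, letting $\beta\uparrow\gamma$ and $\theta\uparrow1$ sufficiently slowly proves the claim.

**Step 2: complex data attaining the bound.** Take $\delta,\tau,a$ from Proposition 3, and set

$$b(x)=Na(Nx+i\tau e_1),\qquad N^{s-1/2}=e^{(1-\delta)\tau},\qquad T=\tau/N^2.$$

As $\tau\to\infty$, we have $T\to0$ in Case 1 and $T\to\infty$ in Case 2. In both cases

$$|\ln T|\sim4(1-\delta)\tau/\gamma^2.$$

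The imaginary translation multiplies $\hat a$ by $e^{-\tau k_1}\le e^{-\tau}$. Hence

$$\|b\|_X\le C_\delta N^{s-1/2}e^{-\tau}=C_\delta e^{-\delta\tau}.$$

The translation commutes with the flow. It increases $R$ by at most $\tau$, because the disc of radius $R'$ about $i\tau$ contains the disc of radius $R'-\tau$ about $0$. So, for large $\tau$,

$$R(S(T)b)\le\frac{(2+C\delta)\tau}N=(2+C\delta)\sqrt{\tau T}\le(1+C'\delta)\gamma\sqrt{T|\ln T|}.$$

Let $\delta_j\to0$, and let $\tau_j\to\infty$ fast enough. We obtain data $b_j$ and times $T_j$, with $\sum\|b_j\|_X$ as small as we wish, such that

$$R(S(T_j)b_j)\le(1+o(1))\,r(T_j).\tag{19}$$

**Step 3: real data.** Let $w\in X$ be real, and small in Case 2. Define the real random datum

$$u_0=\mu\Big(w+\sum_j(\alpha_j\operatorname{Re}b_j+\beta_j\operatorname{Im}b_j)\Big),$$

where $\mu\in[1,2]$ and $\alpha_j,\beta_j\in[0,1]$ are independent and uniformly distributed.

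Fix $j$, and condition on all $\alpha_l,\beta_l$ with $l\ne j$. Let $w_j$ be the expression in parentheses without its $j$-th term. Then $u_0$ belongs to the family

$$z_0w_j+z_1\operatorname{Re}b_j+z_2\operatorname{Im}b_j,\qquad |z_0|,|z_1|,|z_2|<3,$$

at the point $z=(\mu,\mu\alpha_j,\mu\beta_j)$. We may assume that all these families lie in $\mathcal B$. The law of $z$ has density at most one on $[0,2]^3$. The point $(0,1,i)$ gives $b_j$.

Lemma 2 applies with a constant independent of $j$ and of the conditioning. By (17) and (19),

$$0\le\mathbb E\log\frac{R(S(T_j)u_0)}{r(T_j)}\le C\log\frac{R(S(T_j)b_j)}{r(T_j)}\longrightarrow0.$$

By Fatou's lemma and $\operatorname{rad}\le R$, almost surely

$$\liminf_{j\to\infty}\frac{\operatorname{rad}(S(T_j)u_0)}{\sqrt{T_j|\ln T_j|}}\le\gamma.$$

The reverse inequality is (1), as extended in [13], or (2). In Case 2, the required decay is (18). Finally, $\mu$ may be arbitrarily close to $1$ and $\sum\|b_j\|_X$ arbitrarily small, so these data approximate $w$. This proves Theorem B. ∎
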